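\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\tG}{\widetilde G}
\newcommand{\eps}{\varepsilon}

\title[A Conformal Hopf--Rinow Theorem without Separability]
{On the Conformal Hopf--Rinow Theorem without Separability\\ and the Palais--Smale Condition on Hilbert Manifolds}
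\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two points of a complete infinite-dimensional Riemannian manifold need not be joined by a shortest curve. Maier recently proved that on a separable Hilbert manifold a conformal change always repairs this defect.

Our first main result removes separability: every strong Riemannian metric on every Hilbert manifold is conformal to a complete metric with minimizing geodesics between any two points of a component. Our second main result strengthens the conclusion in the separable case. There the energy can be made to satisfy the Palais--Smale condition on all path spaces and, at positive levels, on the free loop space. This yields a Lyusternik--Fet theorem. Finally, we show that minimizing geodesics cannot always be restored by a $C^2$-small change, even of a complete flat metric.
\end{abstract}
\maketitle
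\tableofcontents

\section{Introduction}
\subsection*{Context}
The local theory of strong Riemannian metrics on Hilbert manifolds is the same as in finite dimensions \cite{Kl,La}, but the global theory is not. Grossman \cite{Gr} found a complete ellipsoid with two points that no shortest curve joins, and Atkin \cite{At} found a complete manifold with two points that no geodesic joins. Ekeland \cite{Ek} showed that on a complete manifold each point is nevertheless joined by minimizing geodesics to a residual set of points.

One may instead try to improve the metric within its conformal class. Nomizu and Ozeki \cite{NO} obtained completeness in this way in finite dimensions, and Biliotti and Mercuri \cite{BM} did so on separable Hilbert manifolds. The strongest result known to us is due to Maier \cite[Theorem~1.1]{Ma}: on a \emph{separable} Hilbert manifold, each conformal class of strong metrics contains a complete metric for which any two points of a component are joined by a minimizing geodesic.

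Maier realizes the manifold as an open set $\cU$ in a Hilbert space and makes the energy weakly lower semicontinuous. The argument rests on a sequentially weakly lower semicontinuous function that is finite exactly on $\cU$. Without separability such a function need not exist, even when the manifold is given as an open set. For $\cU=\ell^2(\Gamma)\setminus\{0\}$ with $\Gamma$ uncountable, it would be bounded on some sequence of distinct basis vectors, and such a sequence tends weakly to $0$. Moreover, lower semicontinuity produces only minimizers. It does not give the compactness needed for minimax arguments or for closed geodesics, and the latter are proposed in \cite{Ma} as a further problem.

\subsection*{Main results}
By a \emph{Hilbert manifold} we mean a smooth metrizable manifold modelled on an infinite-dimensional real Hilbert space of any density. Riemannian metrics are smooth, and \emph{strong} means that they define the topology of each tangent space. Our first result holds for all such manifolds.

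\begin{theorem}[=Theorem~\ref{thm:A}]\label{thm:introA}
Let $G$ be a strong Riemannian metric on a Hilbert manifold $\cM$, separable or not. There is a smooth function $\rho\geq1$ such that $\rho G$ is metrically and geodesically complete and any two points of the same component are joined by a length-minimizing $\rho G$-geodesic. Moreover, every length-minimizing sequence of constant-speed curves between two given points has a subsequence that converges strongly in $H^1$.
\end{theorem}

For separable manifolds we obtain compactness at all energy levels.

\begin{theorem}[=Theorem~\ref{thm:B}]\label{thm:introB}
Every strong Riemannian metric on a connected separable Hilbert manifold is conformal to a complete metric whose energy satisfies the Palais--Smale condition on the space of paths between any two points, and at every positive level on the free loop space.
\end{theorem}

For this metric every homotopy class of paths or loops contains a shortest curve, and there is a nonconstant closed geodesic unless the manifold is contractible (Corollary~\ref{cor:closed}). Closed geodesics on half-Lie groups were obtained by Bauer and Maier \cite{BaMa}, using a Palais--Smale condition modulo translations. Theorem~\ref{thm:introB} becomes false if separability is dropped or if the conformal factor is required to be bounded (Remark~\ref{rem:sharp}). Our last result shows that even the existence of minimizers is out of reach of $C^2$-small perturbations.

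\begin{theorem}[=Theorem~\ref{thm:C}]\label{thm:introC}
There is a complete flat separable Hilbert manifold such that every metric sufficiently close to the flat one in the uniform $C^2$ norm has two points joined by no minimizing geodesic.
\end{theorem}

For the flat metric itself this follows from a theorem of Fonf and Lindenstrauss \cite[Proposition~2.1]{FL}. The addition here is the stability.

\subsection*{New mechanisms and proof ideas}
We take from \cite{Ma} the idea that a conformal factor should charge a quadratic price for loss of compactness. We implement it intrinsically, with no global chart and no weak limits of curves.

\smallskip\noindent\emph{Comparing two curves of a sequence.}
The logarithm of our factor is a smoothed minimum of strongly convex functions on small balls. If a sequence of curves encounters only finitely many of these functions, then along a subsequence their values converge. Moving one curve towards another then lowers the energy unless the two are already close in $H^1$. In the separable case the required finiteness is easy to arrange.

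\smallskip\noindent\emph{Lattices, roads and shortcuts.}
In the nonseparable case uncountably many balls must lie at bounded distance from a base point. We centre them on lattices, which makes the minimum locally finite in a uniform way, and join each centre to the base point by a thin, cheap road. If the curves of a minimizing sequence drifted apart, their midpoints would reach a region where the factor is much smaller. The roads would then provide a curve shorter than the infimum.

\subsection*{Further directions}
Two questions are not settled here. If $G$ is already complete, we do not know whether the factor in Theorem~\ref{thm:introA} can be chosen bounded, or uniformly close to $1$. In the nonseparable case we do not know whether one can also obtain a minimizer in every homotopy class of paths.

\subsection*{Overview of the article}
Section~\ref{s:prelim} introduces the conformal factors and proves the two-curve estimates. Sections~\ref{s:A}, \ref{s:B} and~\ref{s:C} prove the three theorems and are independent of one another.

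\section{Preliminaries: Local Geometry and Conformal Factors}\label{s:prelim}
Components can be treated separately, so from now on $\cM$ is connected. Its model space is $\cH=\ell^2(\Gamma)$, with orthonormal basis $(e_\alpha)_{\alpha\in\Gamma}$. The symbols $|\cdot|$, $d$, $B(x,r)$, $\nabla$, and unqualified lengths and Lipschitz constants, refer to $G$. For a conformal metric $\tG=e^{2F}G$ we write $\|\cdot\|$, $\tilde d$, $\widetilde\nabla$, and $E(\gamma)=\int_0^1\|\dot\gamma\|^2dt$. We use the standard local theory from \cite{Kl,La}, as well as the fact that metric completeness implies geodesic completeness.

\subsection{Local geometry}
Call $r\in(0,1]$ \emph{admissible at $x$} if the following hold: the closed $r$-ball about $x$ is complete; any two points of $B(x,r)$ are joined by a unique minimizing geodesic, which depends smoothly on them; and the curvature tensor has norm at most $r^{-2}$ on $B(x,r)$. Small radii are admissible. If $r$ is admissible at $x$, then every positive $r'\le r-d(x,y)$ is admissible at $y$. Hence the supremum $\varrho(x)$ of the admissible radii is a positive $1$-Lipschitz function. Similar functions are used in \cite{NO,BM}.

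For $d(x,y)<\varrho(x)$, let $g_s(x,y)$, $0\le s\le1$, be the minimizing geodesic from $x$ to $y$, and put
\[
X(x,y):=\partial_sg_s(x,y)|_{s=0},\qquad \kappa:=\frac{d(x,y)^2}{\varrho(x)^2}.
\]
For $u\in T_x\cM$ and $v\in T_y\cM$, let $J(s):=dg_s(u,v)$ be the Jacobi field with end values $u,v$. Sums and differences of vectors along this geodesic are formed by $G$-parallel transport. If $x,y$ move with velocities $u,v$, then $\nabla_tX=J'(0)$, and the first variation formula gives
\begin{equation}\label{eq:firstvar}
\Bigl|\frac{d}{dt}d(x,y)\Bigr|\le|u-v|\quad\text{almost everywhere.}
\end{equation}

\begin{lemma}[Jacobi estimate]\label{lem:jacobi}
With $\mu:=\max(|u|,|v|)$,
\[
\bigl|J(\tfrac12)-\tfrac12(u+v)\bigr|\le\kappa\mu,\qquad |J'(0)-(v-u)|\le\kappa\mu .
\]
\end{lemma}
\begin{proof}
The field $Y(s)=J(s)-(1-s)u-sv$ vanishes at both ends, and $|Y''|=|J''|\le\kappa|J|$. Hence $|Y|\le\frac\kappa8\sup|J|$ and $|Y'(0)|\le\frac\kappa2\sup|J|$. Since $\kappa<1$, the first inequality gives $\sup|J|\le\frac87\mu$.
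\end{proof}

\begin{lemma}[Completeness and convergence]\label{lem:complete}
\leavevmode
\begin{enumerate}
\item Suppose $e^{-F}\le\lambda\le\varrho$ for a $1$-Lipschitz function $\lambda$. Then $F\ge0$, the function $\log\lambda$ is $1$-Lipschitz for $\tilde d$, and $\tG$ is complete.
\item Let $\gamma_k$ be $H^1$ curves of bounded $G$-energy along which $\varrho$ is bounded away from zero. Suppose that
\[
\sup_td(\gamma_k,\gamma_l)\to0\quad\text{and}\quad\int_0^1|\dot\gamma_k-\dot\gamma_l|^2dt\to0\qquad(k,l\to\infty).
\]
Then $(\gamma_k)$ converges in $H^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $e^{-F}\le\varrho\le1$, and along any curve $|(\log\lambda)'|\le|\dot\gamma|/\lambda\le\|\dot\gamma\|$. Thus a $\tilde d$-Cauchy sequence is $d$-Cauchy and has $\varrho$ bounded away from zero. Its tail lies in a complete ball, so it converges.

(ii) For the same reason the curves converge uniformly. Divide $[0,1]$ into finitely many intervals on each of which the limit, and all late $\gamma_k$, lie in one small chart. There $G$ is uniformly equivalent to the Hilbert norm, and parallel transport from $y$ to $x$ is $\mathrm{id}+O(d(x,y))$. So the coordinate velocities are Cauchy in $L^2$.
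\end{proof}

\subsection{Conformal factors built from caps}
\begin{definition}[Caps and profiles]
The \emph{cap} with centre $c$, radius $0<r\le\varrho(c)/10$ and height $0<h\le1$ is the function
\[
w(x)=h\max\bigl(0,\,1-d(x,c)^2/r^2\bigr).
\]
A \emph{profile} is a smooth convex function $\Phi\colon(0,2]\to\bR$ with $\Phi'(s)\le-1/s$, extended by $\Phi(0)=+\infty$.
\end{definition}

A cap is $2h/r$-Lipschitz, and $\varrho\ge9r$ on $B(c,r)$. The gradient of $d(\cdot,c)^2$ is $-2X(\cdot,c)$, so Lemma~\ref{lem:jacobi} with $v=0$ and $\kappa\le1/16$ gives $\nabla^2d(\cdot,c)^2\ge G$ on $B(c,2r)$. Minimizing geodesics between points of $B(c,r)$ lie in $B(c,2r)$, and hence, by convexity, in $B(c,r)$. On $B(c,r)$ we obtain, using $|\Phi'(w)|\ge1/h$,
\begin{equation}\label{eq:hess}
\nabla^2w\le-hr^{-2}G,\qquad \nabla^2(\Phi\circ w)\ge r^{-2}G.
\end{equation}

Fix a profile $\Phi$ and a family of caps $w_j$, with centres $c_j$, radii $r_j$ and heights $h_j$. Put
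\[
W:=\sup_jw_j,\qquad f_j:=\Phi\circ w_j .
\]
We call $j$ \emph{active at $x$} if $f_j(x)<\Phi(W(x))+1$. For the rest of this section we assume:
\begin{equation}\label{eq:locfin}
W>0,\text{ and only finitely many indices are active near any given point.}
\end{equation}
In particular the supremum defining $W$ is attained.

We smooth $\min_jf_j$ by the device behind Kuiper's smooth norm on $c_0$ (see \cite{BF}). Choose a smooth $\theta\colon\bR\to[0,\infty)$ with $\theta=0$ on $(-\infty,-1]$, $\theta'>0$ on $(-1,\infty)$ and $\theta(0)=1$. Set $\theta(-\infty)=0$, and define $F$ and $\tG$ by
\begin{equation}\label{eq:F}
\sum_j\theta\bigl(F(x)-f_j(x)\bigr)=1,\qquad \tG:=e^{2F}G.
\end{equation}

\begin{lemma}[Smooth minimum]\label{lem:F}
Equation \eqref{eq:F} defines a smooth function $F$ with the following properties.
\begin{enumerate}
\item $\Phi(W)-1<F\le\Phi(W)$.
\item $dF_x$ is a convex combination of the $(df_j)_x$ with $j$ active at $x$.
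\item If $b\in\bR$ and $f_j(z)\le f_j(x)+b$ for all $j$ active at $x$, then $F(z)\le F(x)+b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_x(t)=\sum_j\theta(t-f_j(x))$. For $t\le\Phi(W(x))$ only active indices contribute. The sum vanishes at $t=\Phi(W(x))-1$, then has positive derivative, and is at least $1$ at $t=\Phi(W(x))$. This gives existence, uniqueness and (i). Each summand is smooth on $\bR\times\cM$, because it vanishes near points where $w_j=0$. By \eqref{eq:locfin}, the implicit function theorem gives smoothness and (ii). In (iii) the hypothesis yields $S_z(F(x)+b)\ge S_x(F(x))=1$.
\end{proof}

\subsection{Comparison of two curves}
We say that $x$ and $y$ are \emph{$\eps$-matched} if, for every $j$ active at $x$ or at $y$, the values $f_j(x)$ and $f_j(y)$ are finite and differ by at most $\eps$.

\begin{proposition}[Two-curve estimates]\label{prop:two}
Let $x,y$ be $\eps$-matched. Then $d(x,y)<\varrho(x)$, and for all $u\in T_x\cM$ and $v\in T_y\cM$,
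\begin{equation}\label{eq:mid}
\|J(\tfrac12)\|^2\le\tfrac12e^{3\eps}\bigl(\|u\|^2+\|v\|^2\bigr)-\tfrac1{12}e^{2F(x)}|u-v|^2
\end{equation}
and
\begin{multline}\label{eq:inf}
2e^{2F(x)}\bigl(dF(X)|u|^2+G(u,J'(0))\bigr)\\
\le e^{2\eps}\|v\|^2-(1-2\eps)\|u\|^2-\tfrac12e^{2F(x)}|u-v|^2-d(x,y)^2\|u\|^2 .
\end{multline}
Here each norm $\|\cdot\|$ is taken at the base point of the vector.
\end{proposition}
\begin{proof}
Let $j$ be active at $x$. Both points lie in $B(c_j,r_j)$ and $\varrho(x)\ge9r_j$. Hence $\kappa\le4/81<1/20$ and $d(x,y)^2/r_j^2\ge80\kappa$. By \eqref{eq:hess},
\[
f_j(g_s(x,y))\le f_j(x)+s\eps-40s(1-s)\kappa .
\]
Lemma~\ref{lem:F}(iii) transfers this inequality to $F$. Using also the symmetry of the hypothesis in $x,y$, we get
\begin{equation}\label{eq:gain}
|F(x)-F(y)|\le\eps,\qquad F(g_{1/2}(x,y))\le F(x)+\tfrac\eps2-10\kappa,\qquad dF(X)\le\eps-40\kappa .
\end{equation}
Lemma~\ref{lem:jacobi} and the parallelogram law give
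\[
|J(\tfrac12)|^2\le\tfrac12(1+6\kappa)(|u|^2+|v|^2)-\tfrac14|u-v|^2 .
\]
Multiply by $e^{2F(x)+\eps-20\kappa}$. Since $(1+6\kappa)e^{-20\kappa}\le1$ and $e^{-20\kappa}>1/3$, this proves \eqref{eq:mid}.

Next, Lemma~\ref{lem:jacobi} and the inequality $2|u|\mu\le3|u|^2+|u-v|^2$ give
\[
2G(u,J'(0))\le|v|^2-|u|^2-(1-\kappa)|u-v|^2+3\kappa|u|^2 .
\]
Together with \eqref{eq:gain} and $\kappa\ge d(x,y)^2$, this proves \eqref{eq:inf}.
\end{proof}

\begin{lemma}[Matched subsequences]\label{lem:match}
Let $Z\subset[0,1]$ be compact and let $\gamma_k\colon Z\to\cM$ be equicontinuous. Suppose that on $\bigcup_k\gamma_k(Z)$ we have $W\ge s_*>0$ and only finitely many indices are active. Then, along a subsequence, $\gamma_k(t)$ and $\gamma_l(t)$ are $\eps_{kl}$-matched for all $t\in Z$, where $\eps_{kl}\to0$ as $k,l\to\infty$.
\end{lemma}
\begin{proof}
Put $b=\Phi(s_*)+2$. Each function $\min(f_j,b)$ is bounded and Lipschitz. By the Arzel\`a--Ascoli theorem we may assume that $\min(f_j,b)\circ\gamma_k$ converges uniformly for each of the finitely many indices in question. If $j$ is active at $\gamma_k(t)$, then $f_j(\gamma_k(t))<b-1$. So for large $k,l$ the truncation changes neither $f_j(\gamma_k(t))$ nor $f_j(\gamma_l(t))$.
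\end{proof}

\section{Conformal Completion without Separability}\label{s:A}

\begin{theorem}[=Theorem~\ref{thm:introA}]\label{thm:A}
Let $G$ be a strong metric on a connected Hilbert manifold $\cM$. There is a smooth $F\ge0$ such that $\tG=e^{2F}G$ is metrically and geodesically complete and has the following property. For all $p,q\in\cM$, every sequence of curves $[0,1]\to\cM$ from $p$ to $q$ with constant $\tG$-speeds tending to $\tilde d(p,q)$ has a subsequence converging in $H^1$ to a minimizing geodesic.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:A}}
We first choose the caps and the profile. We then show that a minimizing sequence encounters only finitely many active indices, and conclude with \eqref{eq:mid}.

\subsubsection{Construction of the conformal metric}
Fix a base point $o\in\cM$. The proof of the next proposition is deferred to Section~\ref{s:caps}.

\begin{proposition}[A uniform family of caps]\label{prop:caps}
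There are a family of caps with $W>0$ and a continuous nondecreasing function $\tau\colon(0,1]\to(0,1]$ with $\tau(s)\le s$ such that, for all $s\in(0,1]$:
\begin{enumerate}
\item if $h_j\ge s$, then $r_j\ge\tau(s)$;
\item if $W(x)\ge s$, then only finitely many $j$ satisfy $w_j(x)\ge W(x)-\tau(s)$;
\item if $W(x)\ge s$, then $x$ is joined to $o$ by a curve of length at most $1/\tau(s)$ along which $W\ge W(x)$.
\end{enumerate}
\end{proposition}

By (i),
\begin{equation}\label{eq:lip}
\max(w_j,s)\text{ and }\max(W,s)\text{ are $2/\tau(s)$-Lipschitz.}
\end{equation}
For $s\in(0,1]$ define
\[
\delta(s):=\frac1{24}\int_0^s\tau(t/2)^2dt,\qquad \eta(s):=s\,\delta(s)^2,\qquad \beta(s):=\tfrac14\eta(s)\tau(s),
\]
and put $\lambda:=\delta\circ W$. Choose a profile so steep that, for all $s\in(0,1]$,
\begin{gather}
-\Phi'(s)\ge1/\delta(s),\qquad \Phi(s)\ge1-\log\delta(s),\label{eq:steep1}\\
A(s):=\beta(s)\,e^{\Phi(s+\eta(s))-1}\ >\ R(s):=\tau(s)^{-1}e^{\Phi(s+2\eta(s))}.\label{eq:steep2}
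\end{gather}
To see that this is possible, take $\Phi(s)=\int_s^2P$ with $P$ smooth, positive and nonincreasing. Then
\[
-\Phi'(s)\ge P(2s),\qquad\Phi(s)\ge sP(2s),\qquad\Phi(s+\eta)-\Phi(s+2\eta)\ge\eta P(2s).
\]
So all requirements hold as soon as $P(2s)$ exceeds a certain continuous function of $s\in(0,1]$.

\begin{lemma}[Uniform local finiteness]\label{lem:visible}
The function $\lambda$ is $1$-Lipschitz and $\lambda\le\varrho$. For each $x$, only finitely many indices are active at points of $B(x,3\lambda(x))$.
\end{lemma}
\begin{proof}
Put $s=W(x)$ and $\tau_0=\tau(s/2)$. Near $x$ the function $W$ is $2/\tau_0$-Lipschitz, and $\delta'(s)=\tau_0^2/24$. So $\lambda$ is locally, and hence globally, $1$-Lipschitz. Also $\lambda(x)\le\tau_0^2/24$. By (ii) some $j$ has $w_j(x)=s$, and then $\varrho(x)\ge r_j\ge\tau(s)\ge\lambda(x)$.

Let $j$ be active at $y\in B(x,3\lambda(x))$. Convexity of $\Phi$ and \eqref{eq:steep1} give
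\[
W(y)-w_j(y)<\lambda(y)\le4\lambda(x)\le\tau_0/6 .
\]
By \eqref{eq:lip}, the functions $\max(W,s/2)$ and $\max(w_j,s/2)$ each change by at most $\tau_0/4$ between $x$ and $y$. Thus $\max(w_j(x),s/2)\ge s-\frac23\tau_0>s/2$. Hence $w_j(x)\ge s-\tau(s)$, and by (ii) this holds for only finitely many $j$.
\end{proof}

Thus \eqref{eq:locfin} holds, and we define $F$ and $\tG$ by \eqref{eq:F}. Lemma~\ref{lem:F}(i) and \eqref{eq:steep1} give $e^{-F}\le\lambda$. By Lemma~\ref{lem:complete}(i), $F\ge0$, the metric $\tG$ is complete, and $W$ is bounded away from zero on $\tilde d$-bounded sets.

The two sides of \eqref{eq:steep2} have the following meaning.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A curve of $G$-length at least $\delta(s)/4$ that starts in $\{W\le s+\eta(s)/2\}$ has $\tG$-length at least $A(s)$. Indeed, $\beta(s)\le\delta(s)/4$, and by \eqref{eq:lip} we have $W\le s+\eta(s)$ on the initial arc of length $\beta(s)$.
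\item If $W(z)\ge s+2\eta(s)$, then $\tilde d(z,o)\le R(s)$. This follows from Proposition~\ref{prop:caps}(iii) and $F\le\Phi(W)$.
\end{enumerate}

\subsubsection{Confinement of minimizing sequences}
Let $\gamma_k$ be curves from $p$ to $q$ with constant $\tG$-speeds $\ell_k\to\ell:=\tilde d(p,q)$. The next statement is the main step.

\begin{proposition}[Confinement]\label{prop:confine}
Along a subsequence, $\gamma_k(t)$ and $\gamma_l(t)$ are $\eps_{kl}$-matched for all $t\in[0,1]$, where $\eps_{kl}\to0$.
\end{proposition}
\begin{proof}
The curves are uniformly Lipschitz for $d$, and $W\ge s_*>0$ along them. By \eqref{eq:lip} and Arzel\`a--Ascoli, we may assume that $W\circ\gamma_k$ converges uniformly to a continuous function $s(t)\ge s_*$.

The functions $d(\gamma_k,\gamma_l)$ form a totally bounded subset of $C[0,1]$. Colour the pairs $\{k,l\}$ according to finer and finer finite partitions of this set. By Ramsey's theorem and a diagonal argument we may assume that
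\[
d(\gamma_k(t),\gamma_l(t))\longrightarrow D(t)\quad\text{uniformly as $k,l\to\infty$ with $k\ne l$.}
\]
Here $D$ is continuous and $D(0)=D(1)=0$. Put
\[
Z:=\{t:D(t)\le2\delta(s(t))\}.
\]

For a large $k_0$ we have $d(\gamma_k(t),\gamma_{k_0}(t))\le\frac52\lambda(\gamma_{k_0}(t))$ for all $k\ge k_0$ and $t\in Z$. Cover the compact set $\gamma_{k_0}(Z)$ by finitely many balls $B(x_i,\lambda(x_i)/8)$. Since $\frac18+\frac52\cdot\frac98<3$, the balls $B(x_i,3\lambda(x_i))$ cover $\gamma_k(Z)$ for every $k\ge k_0$. By Lemmas~\ref{lem:visible} and~\ref{lem:match}, a further subsequence is $\eps_{kl}$-matched on $Z$ with $\eps_{kl}\to0$. It remains to prove that $Z=[0,1]$.

Suppose that $t_0\notin Z$. Let $t_1$ and $t_2$ be the first and the last time at which $D(t)=\delta(s(t))$. Then $t_1<t_0<t_2$ and $[0,t_1]\cup[t_2,1]\subset Z$. Write $s_i=s(t_i)$. We estimate $\ell(t_2-t_1)$ in two ways.

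\smallskip\noindent\emph{Lower bound.}
The function $d(\gamma_k,\gamma_l)-\lambda(\gamma_k)-\lambda(\gamma_l)$ tends to a positive number at $t_0$, and to $-\delta(s_i)$ at $t_i$ for $i=1,2$. Its change between $t_i$ and $t_0$ is at most twice the sum of the $G$-lengths of $\gamma_k$ and $\gamma_l$ on that interval. So for large $k\ne l$ one of these two lengths is at least $\delta(s_i)/4$. By (a), $\max(\ell_k,\ell_l)\,|t_0-t_i|\ge A(s_i)$ for large $k\neq l$. Therefore
\begin{equation}\label{eq:lower}
\ell(t_2-t_1)\ge A(s_1)+A(s_2).
\end{equation}

\noindent\emph{Upper bound.}
On $[0,t_1]\cup[t_2,1]$ consider the midpoint curve $z(t)=g_{1/2}(\gamma_k(t),\gamma_l(t))$. It satisfies $z(0)=p$ and $z(1)=q$, and its $\tG$-speed is at most $\ell+o(1)$ by \eqref{eq:mid}.

Let $x=\gamma_k(t_i)$ and $y=\gamma_l(t_i)$, and choose $j$ with $w_j(x)=W(x)$. This index is active at $x$. Since $|\Phi'|\ge1$ on $(0,1]$, we have $|w_j(x)-w_j(y)|\le\eps_{kl}$. Now \eqref{eq:hess}, together with $h_j\ge W(x)$ and $r_j\le1/10$, gives
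\[
W(z(t_i))\ge w_j(x)-\eps_{kl}+\frac{h_j}{8r_j^2}\,d(x,y)^2\ge W(x)\bigl(1+12\,d(x,y)^2\bigr)-\eps_{kl}.
\]
The right side tends to $s_i+12\eta(s_i)$. By (b), $\tilde d(z(t_i),o)\le R(s_i)$ for large $k\ne l$. The triangle inequality along $p,z(t_1),o,z(t_2),q$ gives, in the limit,
\[
\ell\le\ell t_1+R(s_1)+R(s_2)+\ell(1-t_2).
\]
Together with \eqref{eq:lower}, this contradicts \eqref{eq:steep2}.
\end{proof}

\subsubsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Completeness was shown above. Take the subsequence from Proposition~\ref{prop:confine}. The curve $g_{1/2}(\gamma_k,\gamma_l)$ joins $p$ to $q$, so its energy is at least $\ell^2$. Integrating \eqref{eq:mid} and using $F\ge0$, we find
\[
\frac1{12}\int_0^1|\dot\gamma_k-\dot\gamma_l|^2dt\le\tfrac12e^{3\eps_{kl}}(\ell_k^2+\ell_l^2)-\ell^2\longrightarrow0 .
\]
All curves start at $p$, so \eqref{eq:firstvar} gives $\sup_td(\gamma_k,\gamma_l)\to0$. By Lemma~\ref{lem:complete}(ii) the sequence converges in $H^1$. The limit has the least possible energy $\ell^2$ and is therefore a minimizing geodesic.
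\end{proof}

\subsection{Proof of Proposition~\ref{prop:caps}}\label{s:caps}
The family will consist of one root cap, of lattice caps, and of road caps. The \emph{root cap} $w_o$ has centre $o$, radius $\varrho(o)/10$ and height $1$. All other caps will have height at most $1/2$. We write $B_r$ for the open $r$-ball about $0$ in $\cH$.

\subsubsection{Tubes to the base point}
\begin{lemma}[Tubes]\label{lem:tube}
For each $z\in\cM$ there is a map $T\colon[0,1]\times B_2\to\cM$ such that, for all large $N$:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $T$ is $N$-Lipschitz in each variable, $d(T(t,\xi),T(t,\xi'))\ge|\xi-\xi'|/N$, and $\varrho\ge10/N$ on the image of $T$;
\item $w_o(T(1,\xi))>1/2$ for all $\xi$;
\item $\phi:=T(0,\cdot)$ is a diffeomorphism onto an open set, $\phi(0)=z$, and for every $x\in\phi(B_2)$ the function $\xi\mapsto d(x,\phi(\xi))^2-N^{-2}|\xi|^2$ is convex on $B_2$.
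\end{enumerate}
\end{lemma}
\begin{proof}
By connectedness there are points $z=z_0,\dots,z_n=o$ such that any two consecutive ones lie in a coordinate ball on which the chart is bi-Lipschitz. Translation in that chart carries a neighbourhood of $z_i$ to a neighbourhood of $z_{i+1}$, through a Lipschitz family of uniformly bi-Lipschitz maps. Concatenate these families, restrict to a small coordinate ball about $z$, and rescale this ball to $B_2$. If the ball is small enough, (T1) and (T2) hold.

In coordinates $d^2$ is smooth near $(z,z)$, and its second derivative in the second variable equals $2G_z$ at that point. It is therefore uniformly positive definite nearby, which gives (T3).
\end{proof}

We refine the cover by the sets $\phi(B_1)$ following Stone \cite{St}. Well-order it as $(V_\iota)$, and for $i\in\bN$ take the open $1/i$-neighbourhoods of the sets
\[
\{x:B(x,3/i)\subset V_\iota\}\setminus\bigcup_{\iota'<\iota}V_{\iota'} .
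\]
These neighbourhoods refine the cover, and for fixed $i$ they are at mutual distance at least $1/i$. Split each of these families further according to an integer $N\ge i$ that works in Lemma~\ref{lem:tube}. We obtain families $\cU_n$ of open sets and integers $N_n$, for $n\in\bN$, such that:
\begin{itemize}
\item $\bigcup_n\cU_n$ covers $\cM$, and distinct members of $\cU_n$ are at distance at least $1/N_n$;
\item each $U\in\cU_n$ has an assigned tube, with constant $N_n$, for which $U\subset\phi(B_1)$.
\end{itemize}
Every point lies in only countably many members, and every member has a dense subset of cardinality at most $|\Gamma|$. So each member meets at most $|\Gamma|$ others. By connectedness there are at most $|\Gamma|$ nonempty members, and $\cM$ has a dense subset of cardinality at most $|\Gamma|$.

\subsubsection{Lattice caps}
Fix a pair $(n,m)$ of positive integers, called a \emph{type}, and put $N=N_n$ and $a=2^{-n-m}$. Let $L_m\subset\cH$ consist of the vectors with all coordinates in $\frac1m\bZ$. This set is weakly closed and $1/m$-separated.

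For $U\in\cU_n$ with chart $\phi$, let $O=\phi^{-1}(U)\subset B_1$ and $\Delta(\xi)=\operatorname{dist}(\xi,\cH\setminus O)\le1$. For each $\xi\in L_m\cap O$ we include the \emph{lattice cap}
\[
x\longmapsto a\max\Bigl(0,\ \frac{\Delta(\xi)^2}{4N^2}-d(x,\phi(\xi))^2\Bigr).
\]
Its radius $r=\Delta(\xi)/(2N)$ is allowed by (T1), and its height is $ar^2\le a$.

The ball $B(\phi(\xi),r)$ lies in $U$. Indeed, let $K$ be the closed ball of radius $\Delta(\xi)/2$ about $\xi$. Then $\phi(K)$ is complete, hence closed in $\cM$, and its boundary is $\phi(\partial K)$. The connected set $B(\phi(\xi),r)$ misses this boundary by (T1), so it lies in $\phi(K)\subset U$.

Since $\bigcup_mL_m$ is dense in $\cH$, some lattice cap is positive at any given point. Thus $W>0$.

\begin{lemma}[Lattice gap]\label{lem:gap}
If infinitely many lattice caps of type $(n,m)$ are at least $b>0$ at a point $x$, then
\[
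W(x)\ge b+\frac{3a}{4N^2m^2}.
\]
\end{lemma}
\begin{proof}
All these caps belong to the unique $U\in\cU_n$ containing $x$. Put
\[
Q(\xi)=d(x,\phi(\xi))^2-\frac{\Delta(\xi)^2}{4N^2}.
\]
The function $\Delta(\xi)^2-|\xi|^2=\inf_{\xi'\notin O}(|\xi'|^2-2\langle\xi,\xi'\rangle)$ is concave. By (T3), $Q(\xi)-\frac3{4N^2}|\xi|^2$ is convex and continuous, hence weakly lower semicontinuous on $\overline{B_1}$.

By hypothesis there are distinct $\xi_i\in L_m\cap O$ with $Q(\xi_i)\le-b/a$. We may assume that they converge weakly to some $\xi\in L_m\cap\overline{B_1}$. Then
\[
\liminf|\xi_i|^2=|\xi|^2+\liminf|\xi_i-\xi|^2\ge|\xi|^2+m^{-2},
\]
and consequently $Q(\xi)\le-b/a-3/(4N^2m^2)$. In particular $Q(\xi)<0$, which forces $\Delta(\xi)>0$. So $\xi\in L_m\cap O$, and its cap takes the value $-aQ(\xi)$ at $x$.
\end{proof}

\subsubsection{Roads}
Let $C$ be the set of centres of the lattice caps of type $(n,m)$. It is $\zeta$-separated, where $\zeta=1/(Nm)$. In particular $|C|\le|\Gamma|$. Put $t_*=\zeta/(8N)$ and $\nu=t_*/(4N)$.

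\begin{lemma}[Separated roads]\label{lem:roads}
There are $2N$-Lipschitz curves $\sigma_c\colon[0,1]\to\{\varrho\ge10/N\}$, $c\in C$, with $\sigma_c(0)=c$ and $w_o(\sigma_c(1))>1/2$, such that every ball of radius $\nu$ meets at most two of them.
\end{lemma}
\begin{proof}
For $c=\phi(\xi)$ consider the candidates
\[
\sigma^\alpha(t)=T(t,\xi+te_\alpha),\qquad\alpha\in\Gamma .
\]
Each has the properties required of a single curve. By (T1),
\begin{equation}\label{eq:sep}
d(\sigma^\alpha(t),\sigma^{\alpha'}(t))\ge4\sqrt2\,\nu\qquad(\alpha\ne\alpha',\ t\ge t_*).
\end{equation}
We claim that a compact set $K$ lies within distance $2\nu$ of $\sigma^\alpha([t_*,1])$ for only finitely many $\alpha$. Otherwise, by compactness of $[t_*,1]\times K$ and the uniform Lipschitz bound, there would be $t\ge t_*$, $y\in K$ and distinct $\alpha_i$ with $\limsup d(\sigma^{\alpha_i}(t),y)\le2\nu$. This contradicts \eqref{eq:sep}.

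Well-order $C$ so that each element has fewer than $|\Gamma|$ predecessors. Each earlier curve excludes finitely many candidates, so fewer than $|\Gamma|$ are excluded in all. We can therefore choose $\sigma_c$ recursively with $\sigma_c([t_*,1])$ at distance more than $2\nu$ from each earlier curve.

Consider the curves that meet a ball $B(x,\nu)$. All but the earliest do so at a time $t<t_*$, and hence start within $\zeta/4+\nu<\zeta/2$ of $x$. At most one point of $C$ is that close to $x$.
\end{proof}

Fix an integer $I\ge8N^2/\nu^2$. For $c\in C$ and $0\le i\le I$ we include the \emph{road cap} with centre $\sigma_c(i/I)$, radius $\nu$ and height $a(1+i/I)\le2a\le1/2$. By Lemma~\ref{lem:roads}, only finitely many road caps of a given type are positive at any point. For $i<I$, on the arc $\sigma_c([i/I,(i+1)/I])$ the cap with number $i+1$ is at least
\[
a\Bigl(1+\frac{i+1}I\Bigr)-2a\Bigl(\frac{2N}{I\nu}\Bigr)^2\ge a\Bigl(1+\frac iI\Bigr).
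\]
Hence
\begin{equation}\label{eq:road}
W\ge a(1+i/I)\quad\text{on }\sigma_c([i/I,1])\qquad(0\le i\le I).
\end{equation}

\subsubsection{Verification of the three properties}
\begin{proof}[Proof of Proposition~\ref{prop:caps}]
Take the root cap together with the lattice and road caps of all types. Fix $s\in(0,1]$, and call a type \emph{relevant} if $2a\ge s/2$. There are finitely many relevant types, and caps of the other types have height less than $s/2$. We show that (i)--(iii) hold whenever $\tau(s)\le s/2$ is small enough.

(i) A lattice cap of height at least $s$ has radius at least $\sqrt s$. The root cap and the road caps of relevant types have only finitely many different radii.

(ii) Take $\tau(s)<3a/(4N^2m^2)$ for every relevant type, and let $b=W(x)-\tau(s)\ge s/2$. By Lemma~\ref{lem:gap}, only finitely many lattice caps are at least $b$ at $x$. The same holds for road caps, as noted above.

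(iii) By (ii) there is $j$ with $w_j(x)=W(x)$. Follow the minimizing geodesic from $x$ to $c_j$, along which $w_j$ increases. If $w_j$ is the root cap, we are done. Otherwise $c_j$ is the starting point, or one of the marked points, of a road of relevant type. By \eqref{eq:road}, $W\ge h_j$ on the remainder of that road. From its end follow the minimizing geodesic to $o$, along which $W\ge1/2\ge h_j$. The total length is at most $2N+2$, which is bounded over the relevant types.

Finally, a value that works for $s$ works for all larger $s$, and it may always be decreased. So $\tau$ can be chosen continuous and nondecreasing.
\end{proof}

\section{Conformal Compactness and Periodic Geodesics}\label{s:B}
Let $\Omega_{p,q}$ be the manifold of $H^1$ paths from $p$ to $q$, and $\Lambda\cM$ the manifold of free $H^1$ loops. We give them the usual metric $\int_0^1(\|Y\|^2+\|\widetilde\nabla_tY\|^2)\,dt$. They are complete when $\tG$ is. Indeed, a Cauchy sequence has bounded energy and converges uniformly, and finitely many charts along the limit reduce the claim to the completeness of $H^1([0,1],\cH)$. The \emph{Palais--Smale condition at level $c$} says that every sequence with $E(\gamma_k)\to c$ and $\|dE(\gamma_k)\|\to0$ has a convergent subsequence.

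\begin{theorem}[=Theorem~\ref{thm:introB}]\label{thm:B}
Let $G$ be a strong metric on a connected separable Hilbert manifold. There is a complete conformal metric $\tG\ge G$ whose energy satisfies the Palais--Smale condition at all levels on every $\Omega_{p,q}$, and at all positive levels on $\Lambda\cM$.
\end{theorem}

\begin{corollary}[Geodesics from topology]\label{cor:closed}
The metric constructed for Theorem~\ref{thm:B} has the following properties.
\begin{enumerate}
\item Every homotopy class of paths from $p$ to $q$ contains a geodesic that is shortest in its class. The number of geodesics from $p$ to $q$ is at least the Lyusternik--Schnirelmann category of $\Omega_{p,q}$.
\item Every nontrivial free homotopy class contains a closed geodesic that is shortest in its class.
\item If $\cM$ is not contractible, there is a nonconstant closed geodesic.
\end{enumerate}
\end{corollary}

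\begin{remark}[Sharpness]\label{rem:sharp}
Suppose that, for a complete metric, infinitely many components of $\Omega_{p,p}$ meet one sublevel set of $E$. Ekeland's variational principle then gives a Palais--Smale sequence with terms in distinct components, and this sequence has no convergent subsequence. Now let $\cM=\ell^2(\Gamma)/L_1$, where $L_1$ is the integer lattice. If $\Gamma$ is uncountable, so is $\pi_1(\cM)$, and this happens for every complete strong metric. If $\Gamma=\bN$, the loops $t\mapsto te_\alpha$ show that it happens for every complete metric bounded by a multiple of the flat one.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Construction of the metric.}
Take a dense sequence of centres $c_j$, $j\ge1$, and set
\[
r_j=\varrho(c_j)/10,\qquad h_j=r_j/(2j),\qquad\Phi(s)=-2\log s .
\]
Then all $w_j$, and hence $W$, are $1$-Lipschitz, and $0<W\le\min(\varrho,1/20)$. An active index satisfies $w_j>W/2$. Since $h_j\to0$, only finitely many indices are active on each set $\{W\ge s\}$ with $s>0$. So \eqref{eq:locfin} holds, and Lemma~\ref{lem:F} gives
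\begin{equation}\label{eq:sepF}
W^2\le e^{-F}\le3W^2\le W,\qquad |dF|\le4/W .
\end{equation}
By Lemma~\ref{lem:complete}(i) with $\lambda=W$, the metric $\tG\ge G$ is complete and $\log W$ is $1$-Lipschitz for $\tilde d$. For a vector field $Y$ along a curve $\gamma$, the conformal change of the connection gives
\begin{equation}\label{eq:conn}
|\widetilde\nabla_tY-\nabla_tY|\le3\,|dF|\,|Y|\,|\dot\gamma| .
\end{equation}

Let $(\gamma_k)$ be a Palais--Smale sequence at level $c$, with $c>0$ in the case of loops. The $\tG$-lengths are bounded. So along $\gamma_k$ the function $W$ is comparable to $s_k:=W(\gamma_k(0))$, with constants independent of $k$.

\smallskip\noindent\emph{Loops do not escape.}
We claim that $\inf s_k>0$. This is clear for paths. For loops, suppose that $s_k\to0$ along a subsequence. By \eqref{eq:sepF} the $G$-length of $\gamma_k$ is $O(s_k^2)$. Since $\varrho\ge W$, the field $Y_k(t)=X(\gamma_k(t),\gamma_k(0))$ is defined for large $k$, and
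\[
\kappa=O(s_k^2),\qquad\|Y_k\|=O(1),\qquad|dF|\,|Y_k|=O(s_k).
\]
Lemma~\ref{lem:jacobi} with $v=0$ and \eqref{eq:conn} give $\|\widetilde\nabla_tY_k+\dot\gamma_k\|=O(s_k)\|\dot\gamma_k\|$. So the $Y_k$ are bounded in $H^1$, while
\[
dE(\gamma_k)Y_k=2\int_0^1\tG(\dot\gamma_k,\widetilde\nabla_tY_k)\,dt\longrightarrow-2c\ne0 .
\]
This contradicts $\|dE(\gamma_k)\|\to0$.

\smallskip\noindent\emph{Convergence.}
Thus $W$ is bounded away from zero along the sequence. The curves are equicontinuous because their energies are bounded. By Lemma~\ref{lem:match} we may assume that they are $\eps_{kl}$-matched with $\eps_{kl}\to0$.

The field $Y_{kl}=X(\gamma_k,\gamma_l)$ is a tangent vector at $\gamma_k$ to the path or loop space. It is bounded in $H^1$ by Lemma~\ref{lem:jacobi}, \eqref{eq:sepF} and \eqref{eq:conn}. With $u=\dot\gamma_k$ and $v=\dot\gamma_l$, the left side of \eqref{eq:inf} integrates to $dE(\gamma_k)Y_{kl}$. Hence
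\begin{multline*}
\int_0^1\Bigl(\tfrac12|\dot\gamma_k-\dot\gamma_l|^2+d(\gamma_k,\gamma_l)^2\|\dot\gamma_k\|^2\Bigr)dt\\
\le e^{2\eps_{kl}}E(\gamma_l)-(1-2\eps_{kl})E(\gamma_k)-dE(\gamma_k)Y_{kl}\longrightarrow0 .
\end{multline*}
By \eqref{eq:firstvar}, the oscillation of $t\mapsto d(\gamma_k(t),\gamma_l(t))$ tends to zero. Its minimum is zero for paths. For loops its minimum tends to zero, because of the second term in the integral and $c>0$. Lemma~\ref{lem:complete}(ii) now gives convergence in $H^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Consider a smooth function on a complete Riemannian manifold that is bounded below and satisfies the Palais--Smale condition. It attains its infimum on each component, and its number of critical points is at least the category of the manifold \cite{Pa2}. This gives (i).

A loop $\gamma$ with $E(\gamma)<1/4$ has $\tG$-length less than $1/2$. By \eqref{eq:sepF} its $G$-length is at most $\frac12e^{1/2}\min_\gamma W<\min_\gamma\varrho$. So $g_s(\gamma(t),\gamma(0))$ deforms $\{E<1/4\}$ within $\Lambda\cM$ onto the constant loops, keeping those fixed. In particular, the infimum of $E$ on a nontrivial class is positive. It is attained by Ekeland's principle and Theorem~\ref{thm:B}, which proves (ii).

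For (iii) we use the argument of Lyusternik and Fet (see \cite{Kl}). A metrizable Hilbert manifold whose homotopy groups all vanish is contractible \cite{Pa1}. By (ii) we may thus assume $\pi_n(\cM)\ne0$ for some $n\ge2$. Sweeping out an essential sphere by circles gives a map $D^{n-1}\to\Lambda\cM$ that sends the boundary to constant loops and cannot be deformed into the constant loops relative to the boundary. By the previous paragraph, the minimax value of $E$ over its relative homotopy class is at least $1/4$. The Palais--Smale condition holds at this level, so the deformation lemma shows that it is a critical value.
\end{proof}

\section{Stable Failure of Endpoint Minimization}\label{s:C}
Let $\cH=\ell^2(\bN)$, and choose a dense sequence $(z_n)$ with $z_n\in\operatorname{span}(e_1,\dots,e_{n-1})$. Let $L$ be the group generated by the vectors $z_n+e_n$. This is a simple case of a construction in \cite{DRS}. The last nonzero coordinate of a nonzero element of $L$ is an integer, so $L$ is $1$-separated. Every point of $\cH$ is within distance $2$ of $L$. Let $G$ be the flat metric on $\cM=\cH/L$, which is complete.

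\begin{theorem}[=Theorem~\ref{thm:introC}]\label{thm:C}
There is $\eps>0$ with the following property. Let $G'$ be a metric on $\cH/L$ with $|\nabla^i(G'-G)|\le\eps$ everywhere for $i=0,1,2$. Then for every $p$ there is a point that is not joined to $p$ by a minimizing $G'$-geodesic.
\end{theorem}
\begin{proof}
Lift $G'$ to $\cH$, and let $d'$ be its distance there. The Christoffel symbols, their first derivatives and the curvature are $O(\eps)$. So on $\{|v|<6\}$ each map $\exp'_y$ is $O(\eps)$-close in $C^1$ to $v\mapsto y+v$, and for small $\eps$ it is a diffeomorphism onto an open set. By the Gauss lemma, the radial geodesics to points $x$ with $|x-y|<4$ are minimizing, and $d'(\cdot,y)^2$ is smooth there. The proof of Lemma~\ref{lem:jacobi} shows that its $G'$-Hessian is $2G'+O(\eps)$, and its flat Hessian differs from this by $O(\eps)$. For small $\eps$ we therefore have
\begin{equation}\label{eq:flatconvex}
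\nabla^2d'(\cdot,y)^2\ge G\quad\text{on }\{x:|x-y|<4\}.
\end{equation}

Enumerate the fibre over $p$ as $(y_n)_{n\ge1}$. Suppose that every point is joined to $p$ by a minimizing geodesic. Lifting these geodesics shows that $b(x):=\inf_nd'(x,y_n)^2$ is attained for every $x\in\cH$. Using a device familiar from Fonf's work on polyhedral spaces, put
\[
\psi_n:=d'(\cdot,y_n)^2-\tfrac1n,\qquad\psi:=\inf_n\psi_n .
\]
If $b(x)$ is attained at the index $n_0$, then near $x$ we have $\psi_{n_0}<b-\frac1{2n_0}\le\psi_n$ for all $n\ge2n_0$. So $\psi$ is locally the minimum of finitely many $\psi_n$. It is continuous, and $-1\le\psi\le5$ for small $\eps$.

By Stegall's variational principle \cite{Ste}, a bounded continuous function on a closed Hilbert ball attains its maximum after an arbitrarily small linear perturbation. Apply this to $\psi-\frac14|\cdot|^2$ on a large ball, so that the maximum is interior, and complete the square. We obtain $x_0$ such that $\psi-\frac14|\cdot-x_0|^2$ has a local maximum at some point $x$.

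Only finitely many $n$ satisfy $\psi_n(x)=\psi(x)$, and for them $|x-y_n|<3$. Choose a unit vector $v$ orthogonal to $x-x_0$ and to the gradients of these $\psi_n$ at $x$. By \eqref{eq:flatconvex}, $\psi(x+tv)\ge\psi(x)+t^2/2$ for small $t$. But $\frac14|x+tv-x_0|^2$ increases only by $t^2/4$. This contradicts the maximality at $x$.
\end{proof}

\begin{remark}[Quotients]
The case $G'=G$ shows that the existence of minimizing geodesics need not pass to quotients by discrete groups of isometries. The proposition to the contrary in \cite[Section~2]{BM} needs the additional assumption that distances to orbits are attained.
\end{remark}

\end{document}
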